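\documentclass[reqno]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\ZZ}{{\mathbb Z}}

\title[A gap below the golden ratio]{Intersections of multiplicative translates of $3$-adic Cantor sets: a gap below the golden ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper concerns the set $\sC(1,M)$ of $3$-adic integers $x$ such that both $x$ and $Mx$ omit the digit $2$. Abram, Bolshakov and Lagarias showed that, unless $M$ is a power of $3$, its Hausdorff dimension is at most $\log_3\phi$, where $\phi$ is the golden ratio. We determine all cases of equality and show that this value is isolated. Up to factors of $3$, equality holds only for $M=3^k+1$ and $M=3^{2k}-3^k+1$, and in every other case the dimension is at most $\log_3(8/5)$. The result extends to all $3$-adic unit multipliers, with an arbitrary additive translation. We also treat two infinite families. For $M=3^b-3^a+1$ we give an exact formula for the dimension. In particular, for $M=2\cdot3^k+1$ it is the base $3$ logarithm of the Mahler measure of $z^{k+1}-z^k-1$. For $M=(3^n+1)/4$ the dimension tends to the base $3$ logarithm of Lieb's square ice constant. So the dimension need not tend to $0$ as the number of blocks of ternary digits of $M$ grows.
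\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma_3\subset\ZZ_3$ be the $3$-adic Cantor set, whose elements are the sums $\sum_{i\ge0}x_i3^i$ with all $x_i\in\{0,1\}$. For a positive integer $M$ put
\[
\sC(1,M):=\Sigma_3\cap\frac1M\Sigma_3 .
\]
Abram and Lagarias \cite{AL14c} showed how to compute the Hausdorff dimension of any one of these sets from a finite automaton. The automaton varies irregularly with $M$, so bounds valid for all $M$ need other arguments. One has $\sC(1,3M)=\sC(1,M)$, and $\sC(1,M)=\{0\}$ when $M\equiv2\pmod 3$.

For $M$ not a power of $3$, Lagarias \cite{Lag09} proved that the dimension is at most $\frac12$. Abram, Bolshakov and Lagarias \cite[Theorems 2.6 and 6.2]{ABL} improved this to
\begin{equation}\label{golden}
\dim_H\sC(1,M)\le\log_3\phi\approx0.438018,\qquad \phi=\frac{1+\sqrt5}{2}.
\end{equation}
Equality holds for the two families
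\[
N_k=3^k+1,\qquad Q_k=3^{2k}-3^k+1\qquad(k\ge1),
\]
by \cite[Theorem 5.5]{AL14c} and \cite[Theorem 2.4]{ABL}. This raises two questions: which other multipliers attain \eqref{golden}, and can the remaining ones come arbitrarily close to it?

Our main result answers both. Up to factors of $3$ there are no other cases of equality, and for all the remaining $M$ the number $\phi$ in \eqref{golden} can be replaced by $8/5$. The proof starts from the observation behind \eqref{golden} in \cite{ABL}: a free choice of one digit restricts the choice of a digit a fixed distance later. We find a second restriction, which is present for every multiplier outside an explicit list.

The bounds are uniform under additive translations, and so they also apply to the real middle-third Cantor set. In that setting Shmerkin \cite{Sh19} treated irrational multipliers. For rational multipliers, Jiang, Li, Li and Wu \cite[Theorem 1.4]{JLLW} recently obtained a dimension drop for general missing-digit sets. Their drop tends to zero as the height of the multiplier grows, whereas ours does not depend on the height.

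We also determine the dimension exactly for $P_k=2\cdot3^k+1$, the other family studied in \cite{ABL}. That paper obtained the lower bound $\frac1{13}\log_32$ for all $k$, and $\frac18\log_32$ for the lower limit as $k\to\infty$. We show that the minimum is approximately $0.255960$, and that the limit exists and is approximately $0.294067$.

\subsection{The exceptional set}

These questions come from a problem of Erd\H{o}s \cite{Erd79} on the ternary digits of powers of $2$. Following \cite{Lag09}, let $\sE^{(k)}(\ZZ_3)$ be the set of $\lambda\in\ZZ_3$ such that $2^n\lambda\in\Sigma_3$ for at least $k$ values of $n\ge0$. Let $\sE(\ZZ_3)$ be the set of $\lambda$ for which there are infinitely many such $n$. Lagarias conjectured that $\dim_H\sE(\ZZ_3)=0$, and \eqref{golden} gives $\dim_H\sE(\ZZ_3)\le\log_3\phi$. Our main result lowers this bound as a by-product. It does not prove the conjecture.

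\subsection{Statistics of ternary digits}\label{sec12}

The \emph{block number} $b_3(M)$ is the number of maximal runs of nonzero digits in the ternary expansion $(M)_3$. The \emph{intermittency} $s_3(M)$ is the number of maximal runs of equal digits. In \cite[Section 7]{ABL} it was left open whether $\dim_H\sC(1,M)\to0$ as $b_3(M)\to\infty$. Put
\[
\Gamma_b:=\lim_{n\to\infty}\ \sup\{\dim_H\sC(1,M): b_3(M)\ge n\},
\]
and define $\Gamma_s$ in the same way using $s_3$. We show that both constants lie between $0.392$ and $0.428$. So the answer to the question is negative. On the other hand, both constants are smaller than $\log_3\phi$, which by \cite[Theorem 2.6]{ABL} is the corresponding constant for the number of nonzero digits.

\subsection{Roadmap}

The results are stated in Section \ref{sec2}, and Section \ref{sec3} collects preliminaries. Section \ref{sec4} proves the gap theorem and its corollaries. Sections \ref{sec5} and \ref{sec6} treat the families $3^b-3^a+1$ and $(3^n+1)/4$. Section \ref{sec7} discusses the size of the gap.

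\section{Results}\label{sec2}

\subsection{The gap below the golden ratio}

\begin{thm}\label{main}{\rm (Gap theorem for integers)}
Let $M>1$ be an integer not divisible by $3$. If $M=N_k$ or $M=Q_k$ for some $k\ge1$, then $\dim_H\sC(1,M)=\log_3\phi$. In all other cases
\[
\dim_H\sC(1,M)\le\log_3\frac85\approx0.427816 .
\]
\end{thm}

We deduce this from a more general statement. For $M\in\ZZ_3^\times$ and $t\in\ZZ_3$ put
\[
\sC(M;t):=\{x\in\Sigma_3: Mx+t\in\Sigma_3\}.
\]
Let $Z_N(M,t)$ be the number of pairs of residues $x,y$ modulo $3^N$, both with all digits in $\{0,1\}$, such that $y\equiv Mx+t$. The set $\sC(M;t)$ is covered by $Z_N(M,t)$ balls of radius $3^{-N}$. Define the set of \emph{extremal multipliers}
\[
\sM:=\bigl\{\pm(1+v)^{\pm1},\ \pm(1-v+v^2)^{\pm1}\ :\ v=\pm3^a,\ a\ge1\bigr\},
\]
where the signs are independent.

\begin{thm}\label{general}{\rm (Gap theorem for $3$-adic multipliers)}
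Let $M\in\ZZ_3^\times$ with $M\ne\pm1$. There is a constant $C_M$ for which the following hold.

(1) $Z_N(M,t)\le C_M\phi^N$ for all $N$ and $t$.

(2) If $M\notin\sM$, then $Z_N(M,t)\le C_M(8/5)^N$ for all $N$ and $t$.

(3) If $M\in\sM$, then $\dim_H\sC(M;t)=\log_3\phi$ for some $t$.
\end{thm}

Part (1) is a routine extension of \eqref{golden}. The main assertion is (2).

\begin{cor}\label{corE}
We have $\dim_H\sE(\ZZ_3)\le\dim_H\sE^{(3)}(\ZZ_3)\le\log_3(8/5)$.
\end{cor}

\begin{cor}\label{corR}
Let $\mathbf K$ be the middle-third Cantor set. Let $\gamma\neq0$ and $\alpha$ be real, with $\gamma\notin\pm3^{\ZZ}$. Then $\mathbf K\cap(\gamma\mathbf K+\alpha)$ has upper box dimension at most $\log_3\phi$. If also $\gamma\notin3^{\ZZ}\sM$, then its upper box dimension is at most $\log_3(8/5)$.
\end{cor}

\subsection{The infinite family $M_{a,b}=(2^{b-a}0^{a-1}1)_3$}

For $1\le a<b$ let $M_{a,b}=3^b-3^a+1$. This family contains both families of \cite{ABL}, since $P_k=M_{k,k+1}$ and $Q_k=M_{k,2k}$. The \emph{Mahler measure} $\mathsf M(f)$ of a monic polynomial $f$ is the product of $\max(1,|z|)$ over its roots $z$.

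\begin{thm}\label{trinomial}{\rm (Hausdorff dimension for family $M_{a,b}$)}
The dimension of $\sC(1,M_{a,b})$ is unchanged when $a$ and $b$ are divided by a common factor. Suppose that $\gcd(a,b)=1$ and put $l=b-a$. Let $z_1,\dots,z_b$ be the roots of
\[
f_{a,b}(z)=z^b+(-1)^lz^a-1,
\]
in order of nonincreasing modulus. Then
\[
\dim_H\sC(1,M_{a,b})=\log_3\Bigl(\prod_{j\le l}|z_j|\prod_{j>l}\max(1,|z_j|)\Bigr).
\]
If $b\le2a$, this equals $\log_3\mathsf M(f_{a,b})$.
\end{thm}

\begin{cor}\label{corP}{\rm (Hausdorff dimension for family $P_k$)}
For all $k\ge1$,
\[
\dim_H\sC(1,P_k)=\log_3\mathsf M(z^{k+1}-z^k-1).
\]
The minimum over $k$ is $\log_3\theta_0\approx0.255960$, where $\theta_0$ is the real root of $z^3-z-1$, and it is attained at $k=4$. Moreover
\[
\lim_{k\to\infty}\dim_H\sC(1,P_k)=\frac{3\sqrt3}{4\pi\log3}\,L(2,\chi_{-3})\approx0.294067,
\]
where $\chi_{-3}$ is the nontrivial Dirichlet character modulo $3$.
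\end{cor}

\subsection{The infinite family $I_n=((20)^{(n-3)/2}21)_3$}

For odd $n\ge3$ let $I_n=(3^n+1)/4$. Thus $I_3=7$, $I_5=61$, and $b_3(I_n)=(n-1)/2$.

\begin{thm}\label{ice}{\rm (Limiting dimension for family $I_n$)}
As $n\to\infty$ through odd values,
\[
\dim_H\sC(1,I_n)\longrightarrow\frac32\log_3\frac43\approx0.392789 .
\]
\end{thm}

\begin{cor}\label{corB}
The constants of Section \ref{sec12} satisfy
\[
\frac32\log_3\frac43\le\Gamma_b\le\Gamma_s\le\log_3\frac85 .
\]
\end{cor}

\subsection{Notation}

The digits of $x,y\in\Sigma_3$ are written $x_i,y_i$, and we set $x_i=y_i=0$ for $i<0$. For a statement $P$, the symbol $[P]$ is $1$ if $P$ holds and $0$ otherwise.

\section{Path sets and balanced ternary expansions}\label{sec3}

\subsection{Path sets and interleaving}

A \emph{path set} is the set of label sequences of the infinite walks from a fixed vertex in a finite labeled directed graph. Reading the labels as $3$-adic digits gives a \emph{path set fractal}. The \emph{$k$-interleaving} of a set $X$ of sequences consists of all $(x_i)$ such that $(x_j,x_{j+k},x_{j+2k},\dots)\in X$ for $0\le j<k$. We use the following facts from \cite{AL14a,AL14b,AL14c} and \cite[Section 3]{ABL}.

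\begin{prop}\label{path}
(1) For each positive integer $M$, the set $\sC(1,M)$ is a path set fractal.

(2) If a path set has $n_N$ initial blocks of length $N$, then its fractal has Hausdorff dimension $\lim_{N\to\infty}N^{-1}\log_3n_N$.

(3) The $k$-interleaving of a path set is a path set, and the two fractals have the same Hausdorff dimension.
\end{prop}

\subsection{Balanced digits}

Every $3$-adic integer has a unique expansion $\sum f_i3^i$ with $f_i\in\{-1,0,1\}$. We call the $f_i$ its \emph{balanced digits}. The following facts are standard.

\begin{lem}\label{balanced}
(1) Let $\rho,\tau\in\ZZ_3$, where $\rho\ne0$ has valuation $c$. For $x\in\Sigma_3$, the balanced digit of $\rho x+\tau$ in position $j+c$ depends only on $x_0,\dots,x_j$. When $x_j$ is changed from $0$ to $1$, this digit changes by $\rho/3^c$ modulo $3$.

(2) Let $F_i$ be integers, and let $f_i$ be the balanced digits of $\sum F_i3^i$. Then $\sum_{i<N}|f_i|\le\sum_{i<N}|F_i|$ for every $N$.
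\end{lem}

\begin{proof}
For (1), reduce modulo $3^{j+c+1}$. For (2), write $F_i+k_i=f_i+3k_{i+1}$ with integer carries $k_i$ and $k_0=0$. Since $|f_i|\le1$,
\[
|f_i|+|k_{i+1}|\le|f_i+3k_{i+1}|\le|F_i|+|k_i| .
\]
Now sum over $i<N$.
\end{proof}

\section{The gap below the golden ratio}\label{sec4}

In this section congruences are modulo $3$ unless another modulus is given. Implied constants depend only on $M$.

\subsection{The tree of solutions}

The substitutions $(x,y)\mapsto(y,x)$ and $y_i\mapsto1-y_i$ show that
\[
Z_N(M,t)=Z_N(1/M,-t/M)=Z_N(-M,-t-\tfrac12),
\]
and that the three corresponding sets are isometric. They also preserve $\sM$. So in proving Theorem \ref{general} we may assume that $M\equiv1$, and write
\[
M=1+v(1+r),\qquad v=\sigma3^a,\quad\sigma=\pm1,\quad a\ge1,\quad r\in3\ZZ_3 .
\]
Then $1/M=1-v(1+r')$, where $1+r'=(1+r)/M$ and hence $r'\equiv r-v\pmod{3^{a+1}}$. If $r\equiv v\pmod{3^{a+1}}$, we replace $M$ by $1/M$. Let $c\in\{1,2,\dots,\infty\}$ be the valuation of $r$. We are now in one of three cases:
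\begin{equation}\label{cases}
\text{(I) } c<a;\qquad\text{(II) } r\equiv-v\!\!\pmod{3^{a+1}};\qquad\text{(III) } c>a .
\end{equation}

For $x\in\Sigma_3$, let $d_i$ be the balanced digits of $(M-1)x+t$. The digit $d_i$ depends only on $x_0,\dots,x_{i-a}$. The first $N$ digits of $y=Mx+t$ lie in $\{0,1\}$ if and only if
\[
x_i+d_i\in\{0,1\}\qquad(0\le i<N),
\]
and in that case $y_i=x_i+d_i$. The blocks $x_0\cdots x_{N-1}$ with this property are the \emph{nodes of level $N$} of a tree, and there are $Z_N(M,t)$ of them. We say that a quantity is \emph{known at level $j$} if it depends only on $x_0,\dots,x_{j-1}$.

A node of level $j$ is \emph{free} if $d_j=0$, and then it has two children. Otherwise it is \emph{forced}, and it has one child, given by $x_j\equiv d_j-1$. In particular, every node lies on an infinite path. From now on $x$ denotes such a path.

Put $e_j=\sigma d_{j+a}$. Then $\sum e_j3^j=(1+r)x+t'$ for a constant $t'\in\ZZ_3$. Let $n_j$ be the balanced digits of $rx+t'$. Adding $x$ to this number gives
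\begin{equation}\label{carry}
x_j+n_j+\kappa_j=e_j+3\kappa_{j+1},\qquad\kappa_0=0,\quad\kappa_{j+1}=[x_j+n_j+\kappa_j\ge2].
\end{equation}
Hence $e_j\equiv x_j+\nu_j$, where $\nu_j:=n_j+\kappa_j$ is known at level $j$. Define
\begin{align*}
A_j&=[d_j\ne0,\ e_j\ne0]=[d_j\ne0,\ \nu_j+d_j\not\equiv1],\\
B_j&=[d_j=0,\ \nu_j\equiv1].
\end{align*}
At a free node with $B_j=1$, the two children have $e_j=1$ and $e_j=-1$. At a free node with $B_j=0$, one child has $e_j=0$ and the other has $e_j\equiv1-\nu_j\not\equiv0$.

We count nodes with the following form of Kraft's inequality.

\begin{lem}\label{kraft}
For each $j\ge0$, let $W_j>0$ be known at level $j+1$. Suppose that the sum of $W_j$ over the children of any node of level $j$ is at most $\beta$. Suppose also that $\prod_{j<N}W_j\ge\varepsilon>0$ on every path. Then $Z_N(M,t)\le\beta^N/\varepsilon$.
\end{lem}

\begin{proof}
By induction on $N$, the sum of $\prod_{j<N}W_j$ over the nodes of level $N$ is at most $\beta^N$.
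\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(1)]
Take $W_j=\phi^{|d_j|-|e_j|}$. The sum over children is at most $\phi$ at a forced node, and at most $1+\phi^{-1}=\phi$ at a free node. The product telescopes and is at least $\phi^{-a}$.
\end{proof}

This estimate is wasteful at nodes with $A_j=1$ or $B_j=1$. To improve it when $M\notin\sM$, we will show that choices at earlier free nodes lead to such nodes. We then move part of the saving back to those free nodes.

\subsection{Predicting the carries}

The carry $\kappa_j$ can depend on the digit just before it, so we use a prediction that is available earlier. Set $\kappa^*_0=0$ and
\[
\kappa^*_{j+1}=\begin{cases}[x_j+n_j+\kappa^*_j\ge2]&\text{if }d_j\ne0,\\ [n_j=1]&\text{if }d_j=0.\end{cases}
\]
Put $\nu^*_j=n_j+\kappa^*_j$. The predicted value of $A_j$ is
\[
D_j=[d_j\ne0,\ \nu^*_j+d_j\not\equiv1].
\]
Let $m=\min(a,c)$. At a forced node $d_j$ determines $x_j$, so $\kappa^*_i$ is a function of the $n_k$ and $d_k$ with $k<i$. It follows that
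\begin{equation}\label{known}
\kappa^*_{j+m}\text{ is known at level }j,\qquad D_{j+m}\text{ is known at level }j+1 .
\end{equation}
For a node of level $j$, put $T_j=1$ if the node is free and at least one of its children has $D_{j+m}=1$. Otherwise put $T_j=0$. We record the errors of the prediction by
\[
K_j=[\kappa_j\ne\kappa_j^*],\qquad R_j=K_j(1-D_j),\qquad S_j=[d_j=0]\,K_{j+1}.
\]

\begin{lem}\label{slip}
(1) If a child of a node of level $j$ has $S_j=1$, then $B_j=1$ and the other child has $S_j=0$.

(2) On every path, $\sum_{j<N}(D_j+R_j)\le\sum_{j<N}(A_j+S_j)$.
\end{lem}

\begin{proof}
(1) By \eqref{carry}, $\kappa_{j+1}\ne[n_j=1]$ only when $(n_j,\kappa_j,x_j)$ is $(1,0,0)$ or $(0,1,1)$. In both cases $\nu_j=1$ and $x_j=\kappa_j$.

(2) Since $K_0=0$, it suffices to show that
\[
D_j+R_j+K_{j+1}\le A_j+S_j+K_j .
\]
If $d_j=0$, then $D_j=0$, $R_j=K_j$ and $K_{j+1}=S_j$. If $d_j\ne0$ and $K_j=0$, then $D_j=A_j$ and $R_j=K_{j+1}=0$. If $d_j\ne0$ and $K_j=1$, then $D_j+R_j=1$. In this last case $K_{j+1}=1$ requires $x_j+n_j=1$, which gives $e_j\equiv1+\kappa_j\not\equiv0$ and so $A_j=1$.
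\end{proof}

\subsection{Marking the children of free nodes}

The next proposition is the only place where we use the hypothesis $M\notin\sM$.

\begin{prop}\label{marks}
Suppose that $M\notin\sM$. There are marks $E_j,E_j'\in\{0,1\}$, known at level $j+1$, with the following properties.

(1) Every free node of level $j$ has a child with $E'_j=1$. If $B_j=0$, it also has a child, possibly the same one, with $E_j=1$.

(2) On every path,
\[
\sum_{j<N}(E_j+E_j')\le\sum_{j<N}\bigl(|d_j|+2T_j+2A_j+2B_j+2R_j\bigr)+O(1).
\]
\end{prop}

\begin{proof}
We treat the three cases of \eqref{cases}. In Cases (I) and (II) we take $E_j'=|e_j|$. This satisfies (1), and $\sum_{j<N}E'_j=\sum_{j<N}|d_j|+O(1)$.

\medskip
\emph{Case (I).} Here $m=c<a$. Put
\[
E_j=\bigl[\,|d_{j+a}|\ne|d_{j+a-c}|\,\bigr].
\]
The digit $d_{j+a-c}$ is known at level $j$. At a free node with $B_j=0$, the number $|d_{j+a}|=|e_j|$ takes both values $0$ and $1$ on the children. This gives (1).

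The digit $d_{j+c}$ is also known at level $j$. Suppose that $d_j=0$ and $d_{j+c}\ne0$. By Lemma \ref{balanced}(1) and \eqref{known}, the two children have different values of $\nu^*_{j+c}$ modulo $3$. So at least one of them has $D_{j+c}=1$, and $T_j=1$. Along each residue class modulo $c$, the changes of $|d_j|$ from $0$ to $1$ alternate with the changes from $1$ to $0$. Hence
\[
\sum_{j<N}E_j=2\sum_{j<N}[d_j=0,\ d_{j+c}\ne0]+O(1)\le2\sum_{j<N}T_j+O(1),
\]
which gives (2).

\medskip
\emph{Case (II).} Here $m=c=a$. Put
\[
E_j=\max\bigl(T_j,\ [d_{j+a}=0,\ \nu^*_{j+a}\equiv1]\bigr).
\]
At a free node, changing $x_j$ from $0$ to $1$ changes $d_{j+a}$ by $\sigma$ and $\nu^*_{j+a}$ by $-\sigma$, modulo $3$. So the residue of $\nu^*_{j+a}+d_{j+a}$ is the same for both children. If this residue is not $1$, then a child with $d_{j+a}\ne0$ has $D_{j+a}=1$, so $T_j=1$. If the residue is $1$ and $B_j=0$, then the child with $d_{j+a}=0$ has $\nu^*_{j+a}\equiv1$. This gives (1).

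If $d_i=0$ and $\nu_i^*\equiv1$, then $B_i=1$ or $R_i=1$, according as $K_i=0$ or $K_i=1$. Hence $E_j\le T_j+B_{j+a}+R_{j+a}$, which gives (2).

\medskip
\emph{Case (III).} Here $m=a<c$. Put $w_i=e_i-y_i+\frac12$, and define the integers
\[
F_i=w_i+\sigma\bigl(x_{i-a}-\tfrac12\bigr),\qquad G_i=w_i+\sigma\bigl(y_{i-a}-\tfrac12\bigr).
\]
Up to additive constants, $\sum F_i3^i$ and $\sum G_i3^i$ equal $\rho x$ and $\rho'x$, where
\[
\rho=1+r-M+v=r(1-v),\qquad\rho'=1+r-M+vM=\frac{M(1-v+v^2)-1}{v}.
\]
We have $\rho=0$ only for $M=1+v$, and $\rho'=0$ only for $M=(1-v+v^2)^{-1}$. So both are nonzero elements of $\ZZ_3$. Let their valuations be $k$ and $k'$.

Let $E_j$ be the absolute value of the balanced digit of $\sum F_i3^i$ in position $j+k$. Let $E_j'$ be that of $\sum G_i3^i$ in position $j+k'$. By Lemma \ref{balanced}(1), these marks are known at level $j+1$ and satisfy (1). By Lemma \ref{balanced}(2), property (2) will follow from the inequality
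\begin{equation}\label{local}
|F_i|+|G_i|\le|d_j|+2T_j+2A_i+2B_i+2R_i\qquad(j\ge0,\ i=j+a).
\end{equation}

We have $|w_i|=\frac12$ unless $(e_i,y_i)$ is $(1,0)$ or $(-1,1)$, when $|w_i|=\frac32$. In those two cases $A_i=1$ if $d_i\ne0$, and $\nu_i\equiv e_i-y_i\equiv1$ if $d_i=0$. Thus
\[
|w_i|\le\tfrac12+A_i+B_i .
\]

If $d_j\ne0$, then $F_i$ and $G_i$ are the two numbers $w_i\pm\frac12$. So $|F_i|+|G_i|=2|w_i|$, and \eqref{local} holds.

If $d_j=0$, then $F_i=G_i$ and $|F_i|\le1+A_i+B_i\le2$. This proves \eqref{local} unless $T_j=R_i=0$, and in that case it suffices to show that $F_i\equiv0$. Since $c>a$, the number $\nu_i^*$ is known at level $j$. Since $T_j=0$, each child with $e_j\ne0$ satisfies $\nu_i^*+\sigma e_j\equiv1$. This cannot hold for both $e_j=1$ and $e_j=-1$. Therefore $B_j=0$, and
\[
\nu_i^*+\sigma(1-\nu_j)\equiv1 .
\]
Also $T_j=0$ gives $D_i=0$, so $R_i=0$ gives $\nu_i=\nu_i^*$. Finally $e_i-y_i\equiv\nu_i-d_i$, $d_i\equiv\sigma(x_j+\nu_j)$ and $\frac12\equiv-1$. Hence
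\[
F_i\equiv\nu_i-\sigma(x_j+\nu_j)-1+\sigma(x_j+1)=\nu_i-1+\sigma(1-\nu_j)\equiv0 .
\]
This proves \eqref{local}.
\end{proof}

\subsection{Proof of Theorem \ref{general}}

\begin{proof}[Proof of part (2)]
Put
\[
\beta=\frac85,\qquad\theta=\frac{25}{24},\qquad g=\frac{32}{25},\qquad\omega=\frac\theta\beta=\frac{125}{192}.
\]
Note that $\omega\theta^{-2}=\frac35$ and $g>\theta^2$. We apply Lemma \ref{kraft} with
\[
W_j=\omega^{|e_j|-|d_j|}\cdot\theta^{\,|d_j|+2T_j+2A_j+2B_j-E_j-E_j'}\cdot g^{\,A_j+S_j-D_{j+m}},
\]
which is known at level $j+1$.

Let $R=\sum_{j<N}R_j$. The product of the first factors over $j<N$ telescopes and is $\gg1$. The product of the second factors is $\gg\theta^{-2R}$, by Proposition \ref{marks}(2). The product of the third factors is $\gg g^R$, by Lemma \ref{slip}(2). Hence $\prod_{j<N}W_j\gg1$.

It remains to bound the sum of $W_j$ over the children of a node. At free nodes we use the inequality
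\begin{equation}\label{pq}
p+q\le1+pq\qquad(0\le p,q\le1).
\end{equation}

\emph{Forced nodes.} Here $T_j=B_j=S_j=0$. If $e_j=0$, then $W_j\le\theta/\omega=\beta$. If $e_j\ne0$, then $W_j\le\theta^3g<1.45$.

\emph{Free nodes with $B_j=0$.} Here $A_j=S_j=0$, and the two weights are $\theta^{2T_j}p$ and $\theta^{2T_j}q$ with $p,q\le1$. One child has $|e_j|=1$. Each of the two marks equals $1$ on some child. If $T_j=1$, then some child has $D_{j+m}=1$. Hence $pq\le\omega\theta^{-2}g^{-T_j}$. By \eqref{pq}, the sum is at most
\[
1+\frac35=\beta\quad\text{if }T_j=0,\qquad\frac{625}{576}\Bigl(1+\frac{15}{32}\Bigr)<1.594\quad\text{if }T_j=1 .
\]

\emph{Free nodes with $B_j=1$.} Both children have $|e_j|=1$. So the two weights are $\theta^{2+2T_j}\omega g\,p$ and $\theta^{2+2T_j}\omega g\,q$ with $p,q\le1$. Some child has $E_j'=1$, and by Lemma \ref{slip}(1) some child has $S_j=0$. Hence $pq\le\theta^{-1}g^{-1-T_j}$. By \eqref{pq}, the sum is at most
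\[
\theta^2\omega\Bigl(\frac{32}{25}+\frac{24}{25}\Bigr)<1.583\quad\text{if }T_j=0,\qquad\theta^4\omega\Bigl(\frac{32}{25}+\frac34\Bigr)<1.557\quad\text{if }T_j=1 .
\]

The sum is at most $8/5$ in every case, and Lemma \ref{kraft} gives the result.
\end{proof}

\begin{proof}[Proof of part (3)]
Put $u=3^a$. By symmetry it suffices to treat $M=1\pm u$ and $M=1\pm u+u^2$. By part (1), only a lower bound is needed. For $1+u=N_a$ and $1-u+u^2=Q_a$ we take $t=0$ and use the results recalled in the introduction.

For $M=1+u+u^2$ take $t=-\sum_{i\ge0}3^i$. Then $\sC(M;t)$ contains all $x\in\Sigma_3$ such that $x_i+x_{i-a}+x_{i-2a}\in\{1,2\}$ for all $i\ge0$. These form the $a$-interleaving of the set of binary sequences that start with $1$ and have no three equal consecutive terms.

For $M=1-u$ take $t=\sum t_i3^i$, where $t_i\in\{0,1\}$ is the parity of $\lfloor i/a\rfloor$. Then $\sC(M;t)$ contains all $x\in\Sigma_3$ such that $x_i-x_{i-a}+t_i\in\{0,1\}$ for all $i\ge0$. These form the $a$-interleaving of the set of binary sequences with $\xi_0\ge\xi_1\le\xi_2\ge\cdots$.

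Both sets of sequences are path sets whose initial blocks are counted by Fibonacci numbers. Now apply Proposition \ref{path}.
\end{proof}

\subsection{Integer and real multipliers}

\begin{proof}[Proof of Theorem \ref{main}]
The positive integers in $\sM$ are $3^k\pm1$ and $3^{2k}\pm3^k+1$. The values for $N_k$ and $Q_k$ are known, so by Theorem \ref{general}(2) two families remain. For $M=3^k-1\equiv2$ the dimension is $0$.

Let $M=3^{2k}+3^k+1$ and $x\in\Sigma_3$. If some sum $x_i+x_{i-k}+x_{i-2k}$ exceeds $1$, then the first such sum equals $2$, and $Mx$ has a digit $2$. So $x\in\sC(1,M)$ if and only if all these sums are at most $1$. This describes the $k$-interleaving of the set of binary sequences whose ones are at least three places apart. The dimension is $\log_3\lambda$, where $\lambda^3=\lambda^2+1$, and $\lambda<1.47$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corE}]
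The number $Q_k$ is odd, and $N_k$ is not divisible by $8$. So $4$ is the only power of $2$ in these families. Given exponents $m_1<m_2<m_3$, at least one of $m_2-m_1$ and $m_3-m_1$ differs from $2$. Hence $\sE^{(3)}(\ZZ_3)$ is covered by countably many sets $2^{-j}\sC(1,2^n)$ with $n\ge1$ and $n\ne2$. Theorem \ref{main} applies to each of them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corR}]
For irrational $\gamma$, Shmerkin \cite[Corollary 6.4]{Sh19} bounds the upper box dimension by $2\log_32-1=\log_3(4/3)$. So let $\gamma$ be rational. Replace $\mathbf K$ by $\frac12\mathbf K$, whose digits are $0$ and $1$. For every $j\in\ZZ$, the set $3^j\mathbf K$ is covered by finitely many translates of $\mathbf K$. We may therefore assume that $\gamma=s/q$ with $3\nmid sq$.

Suppose that $\xi=\gamma\eta+\alpha$ with $\xi,\eta\in\mathbf K$. Let $X$ and $Y$ be the integers formed by the first $N$ digits of $\eta$ and $\xi$. The integer $h=qY-sX$ lies within $|s|+|q|$ of $3^Nq\alpha$, so it takes a bounded number of values. For each value there are at most $Z_N(\gamma,h/q)$ pairs $(X,Y)$. Since $Y$ determines $\xi$ to within $3^{-N}$, the result follows from Theorem \ref{general}.
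\end{proof}

\section{The infinite family $M_{a,b}=3^b-3^a+1$}\label{sec5}

\subsection{The family $M_{a,b}$: Path set structure}

For $x\in\Sigma_3$ we have
\[
M_{a,b}\,x=\sum_{i\ge0}(x_i-x_{i-a}+x_{i-b})3^i .
\]
The first coefficient outside $\{0,1\}$, if there is one, equals $-1$ or $2$ and produces a digit $2$. So $x\in\sC(1,M_{a,b})$ if and only if there is no $i\ge0$ with
\begin{equation}\label{forbid}
x_i=x_{i-b}\ne x_{i-a}.
\end{equation}
The path set for $(ka,kb)$ is therefore the $k$-interleaving of that for $(a,b)$. By Proposition \ref{path}(3), this proves the first assertion of Theorem \ref{trinomial}. From now on $\gcd(a,b)=1$ and $l=b-a$.

Let $\sG$ be the directed graph whose vertices are the subsets $V\subseteq\ZZ/b\ZZ$, with edges
\[
V\to V-1\quad\text{for all }V,\qquad V\to(V\mathbin{\triangle}\{0,a\})-1\quad\text{if }0\notin V .
\]
Here $V-1$ is a translate of $V$, and $\triangle$ is the symmetric difference. Let $\sG_m$ be the subgraph induced by the sets of size $m$.

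\begin{prop}\label{particles}
The initial blocks of length $N$ of $\sC(1,M_{a,b})$ are in bijection with the walks of length $N$ in $\sG$ from $V_0=\{a,\dots,b-1\}$. The strongly connected components reachable from $V_0$ are the $\sG_m$ with $l\le m\le b$ and $m\equiv l\pmod2$.
\end{prop}

\begin{proof}
Given an admissible block $x_0\cdots x_{i-1}$, put $\hat x_k=x_k$ for $k<i$ and $\hat x_k=1-\hat x_{k-b}$ for $k\ge i$. This continuation avoids \eqref{forbid}. For $k\ge i$, whether $\hat x_{k-a}\ne\hat x_{k-b}$ depends only on $k$ modulo $b$. Let $U_i\subseteq\ZZ/b\ZZ$ be the set of residues for which this inequality holds. Then $U_0=V_0$.

The choice $x_i=1-x_{i-b}$ is always allowed, and it gives $U_{i+1}=U_i$. The other choice is allowed exactly when $i\notin U_i$. It reverses $\hat x_k$ for all $k\ge i$ with $k\equiv i\pmod b$, so it gives $U_{i+1}=U_i\mathbin{\triangle}\{i,i+a\}$. Setting $V_i=U_i-i$ gives the bijection.

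Regard $U_i$ as a set of particles on the circle of $b$ cells $0,a,2a,\dots,(b-1)a$. The second choice either makes a particle \emph{hop} from $i+a$ to the empty adjacent cell $i$, or fills these two cells if both are empty. So the size stays the same or increases by $2$.

In $b$ steps one can make any single legal hop and do nothing else. Consider the directed graph of legal hops on the sets of size $m$. It is connected as an undirected graph. Its in-degrees equal its out-degrees, since the circle has as many occupied--empty boundaries as empty--occupied ones. It is therefore strongly connected, and so is $\sG_m$. If $m\le b-2$, then some set of size $m$ omits both $0$ and $a$, so there is an edge from $\sG_m$ to $\sG_{m+2}$.
\end{proof}

For $P_k$ these components have $\binom{k+1}{2j+1}$ vertices. This is consistent with the double cover and the nested components of size $2\binom{k+1}{2j+1}$ found in \cite[Section 4]{ABL}.

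\subsection{The family $M_{a,b}$: Hausdorff dimension}

The particles cannot pass one another, so their motions can be counted by determinants. This is the method of Karlin and McGregor \cite{KM59}, with a sign adjustment for the circle.

\begin{prop}\label{wedge}
If $1\le m\le b$ and $m\equiv l\pmod2$, then $\sG_m$ has spectral radius $|z_1\cdots z_m|$.
\end{prop}

\begin{proof}
Put $\zeta=(-1)^{l-1}$. If $l$ is even then $b$ is odd, so in all cases $\zeta^b=(-1)^{m-1}$. On a vector space with basis $\mathbf e_k$, $k\in\ZZ/b\ZZ$, define
\[
\mathbf C\mathbf e_k=\mathbf e_{k-1}\quad(k\ne a),\qquad\mathbf C\mathbf e_a=\mathbf e_{a-1}+\zeta\mathbf e_{-1}.
\]
The characteristic polynomial of $\mathbf C$ is $z^b-\zeta z^a-1=f_{a,b}(z)$. So the exterior power $\Lambda^m\mathbf C$ has spectral radius $|z_1\cdots z_m|$.

Use the basis of wedge products indexed by the sets $V$ of size $m$. The term $\zeta\mathbf e_{-1}$ contributes exactly when $a\in V$ and $0\notin V$. Hence the nonzero entries of $\Lambda^m\mathbf C$ are $\pm1$, and they correspond to the edges of $\sG_m$.

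We claim that all walks of a given length $N$ from $V$ to $V'$ have the same sign. Such a walk moves particles on the fixed circle from $V$ to $V'+N$. Its sign is $\zeta^H$ times the sign of the resulting permutation of the particles, where $H$ is the number of hops.

Give the cell $-ja$ the coordinate $j\in\{0,\dots,b-1\}$. A hop raises the coordinate by $1$, except for a hop from $b-1$ to $0$. Let $J$ be the number of hops of this last kind. Then $H-bJ$ is the change in the sum of the coordinates, which depends only on $V,V',N$. If the particles are ordered by coordinate, each of these $J$ hops permutes them cyclically, and the other hops preserve their order. So, up to a factor depending only on $V,V',N$, the sign of the walk is $(\zeta^b(-1)^{m-1})^J=1$. This proves the claim.

Thus the absolute values of the entries of $(\Lambda^m\mathbf C)^N$ count the walks of length $N$ in $\sG_m$. The two spectral radii are therefore equal.
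\end{proof}

\begin{proof}[Proof of Theorem \ref{trinomial}]
By Propositions \ref{path}, \ref{particles} and \ref{wedge}, the dimension is the maximum of $\log_3|z_1\cdots z_m|$ over $l\le m\le b$ with $m\equiv l\pmod2$.

Let $m_0$ be the number of roots with $|z|>1$. It has the same parity as the number of real such roots. If $l$ is odd, then $z^b-z^a=1$ has exactly one root greater than $1$, and this root is simple. It has no root less than $-1$, since there $|z^b-z^a|>2$. If $l$ is even, then $a$ and $b$ are odd, and $|z^b+z^a|>2$ for all real $z$ with $|z|>1$. So $m_0\equiv l\pmod2$ in both cases. The maximum is therefore attained at $m=\max(l,m_0)$, which gives the stated formula.

Now let $b\le2a$. We must show that $|z_l|\ge1$. This was just shown for $l=1$, so we may assume that $1<l<a$. For $s>0$ consider the roots of $z^b-s\zeta z^a-1$. They are the solutions of
\[
\psi(z):=\zeta z^l-\zeta z^{-a}=s .
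\]
At a root on the unit circle, the numbers $\zeta z^l$ and $-\zeta z^{-a}$ have modulus $1$ and sum $s$. So each has real part $s/2$, and
\[
\operatorname{Re}\bigl(z\psi'(z)\bigr)=(l-a)s/2<0 .
\]
Such a root is simple, and it satisfies $\frac{d}{ds}\log|z|=\operatorname{Re}\bigl(1/(z\psi'(z))\bigr)<0$. Hence the number of roots in $|z|\ge1$ is a nonincreasing function of $s$. By Rouch\'e's theorem it equals $l$ for $s>2$. So it is at least $l$ for $s=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corP}]
The formula is the case $(a,b)=(k,k+1)$ of Theorem \ref{trinomial}.

Smyth \cite{Sm71} proved that $\mathsf M(f)\ge\theta_0$ for every monic $f\in\ZZ[z]$ such that $f(0)\ne0$ and $f(z)\ne\pm z^{\deg f}f(1/z)$. This applies to $z^{k+1}-z^k-1$. Equality holds for $k=4$, because
\[
z^5-z^4-1=(z^2-z+1)(z^3-z-1).
\]

For a nonzero polynomial $F(z,w)$, let $\log\mathsf M(F)$ be the mean of $\log|F|$ over $|z|=|w|=1$. Boyd \cite{Bo81} proved that $\mathsf M(F(z,z^k))\to\mathsf M(F)$ as $k\to\infty$. Take $F=zw-w-1$. The substitution $(X,Y)=(-zw,w)$ gives $\mathsf M(F)=\mathsf M(1+X+Y)$. By Smyth \cite{Sm81}, the logarithm of this number is $\frac{3\sqrt3}{4\pi}L(2,\chi_{-3})$.
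\end{proof}

The same constant is the ground state entropy of the triangular Ising antiferromagnet \cite{Wa50}. Condition \eqref{forbid} is a version of the constraint in that model.

\section{The infinite family $I_n=(3^n+1)/4$}\label{sec6}

\subsection{The family $I_n$: Path set structure}

A \emph{height function} on a graph is an integer-valued function on its vertices whose values at adjacent vertices differ by exactly $1$. Let $h_0(i)\in\{0,1\}$ be the parity of $i$.

\begin{prop}\label{height}
Let $n\ge3$ be odd, and let $x\in\Sigma_3$. Define $h:\ZZ\to\ZZ$ by $h(i)=h_0(i)$ for $i<0$ and
\[
h(i)-h(i-1)=(-1)^i(2x_i-1)\qquad(i\in\ZZ).
\]
Then $x\in\sC(1,I_n)$ if and only if $|h(i)-h(i-n)|=1$ for all $i$.
\end{prop}

\begin{proof}
We have $x\in\sC(1,I_n)$ if and only if $(1+3^n)x=(1+3)y$ for some $y\in\Sigma_3$. No carries occur on either side, so this equation says that
\begin{equation}\label{icerule}
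x_i+x_{i-n}=y_i+y_{i-1}\qquad(i\ge0).
\end{equation}
Given $x$, the recursion \eqref{icerule} has a unique integer solution with $y_{-1}=0$. Since $n$ is odd, substitution shows that this solution is given by
\[
h(i)-h(i-n)=(-1)^i(2y_i-1).
\]
So $y_i\in\{0,1\}$ exactly when $|h(i)-h(i-n)|=1$.
\end{proof}

Thus $\sC(1,I_n)$ corresponds to the height functions on the graph with vertex set $\ZZ$ and edges of lengths $1$ and $n$ that agree with $h_0$ on the negative integers. This graph is a square lattice wound on a cylinder.

\subsection{The family $I_n$: Hausdorff dimension}

Let $H_L$ be the number of height functions on the $L\times L$ grid of vertices that vanish at a given corner. These are the configurations of square ice. Lieb's theorem \cite{Li67} states that
\begin{equation}\label{lieb}
\lim_{L\to\infty}\frac{\log H_L}{L^2}=\frac32\log\frac43 .
\end{equation}
See \cite{Ga19} for a detailed proof in this free-boundary form. We pass from the square to the cylinder by the standard devices of reflection and Lipschitz truncation.

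\begin{proof}[Proof of Theorem \ref{ice}]
Put $\Delta_n=(\log3)\dim_H\sC(1,I_n)$, and fix a large $L$. We count the initial blocks of length $nV$, where $V\to\infty$ through multiples of $L$. Identify $i=p+nq$ with the point $(p,q)$ of the rectangle
\[
\Omega=\{0,\dots,n-1\}\times\{0,\dots,V-1\}.
\]
Then $h_0\equiv p+q\pmod2$.

\emph{Upper bound.} Place $\lfloor n/L\rfloor V/L$ disjoint $L\times L$ grids in $\Omega$. There are at most $H_L$ choices for the increments of $h$ inside each grid. At most $V(n/L+L)$ of the increments $h(i)-h(i-1)$, $0\le i<nV$, remain, and each has two possible values. By Proposition \ref{path},
\[
\Delta_n\le\frac{\log H_L}{L^2}+\Bigl(\frac1L+\frac Ln\Bigr)\log2 .
\]

\emph{Lower bound.} Among the functions counted by $H_L$ there is a family $\mathcal F$ of at least $2^{-4L}H_L$ with the same boundary values. Tile $\ZZ^2$ by repeatedly reflecting the grid in its sides, and place a reflected member of $\mathcal F$ on each tile. Every such choice gives a height function $h$ on $\ZZ^2$ with $|h|\le2L$ and $h\equiv p+q\pmod2$.

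Let $\partial\Omega$ consist of the outer rows and columns of $\Omega$. For $P\in\Omega$ put
\[
h^+(P)=\min_{P'\in\partial\Omega}\bigl(h_0(P')+\|P-P'\|_1\bigr),\qquad
h^-(P)=\max_{P'\in\partial\Omega}\bigl(h_0(P')-\|P-P'\|_1\bigr),
\]
and let $h'=\max(h^-,\min(h^+,h))$. All these functions are $1$-Lipschitz and congruent to $p+q$ modulo $2$. So $h'$ is a height function on $\Omega$. It equals $h_0$ on $\partial\Omega$, and it equals $h$ at distance more than $2L$ from $\partial\Omega$.

Extend $h'$ to $\ZZ$ by $h_0$. An edge of length $1$ or $n$ that is not a grid edge of $\Omega$ has each end in $\partial\Omega$ or outside $\Omega$. So the extension is a height function, and by Proposition \ref{height} it gives an element of $\sC(1,I_n)$. For $n,V>8L$, at least $(n-8L)(V-8L)/L^2$ tiles lie in $\Omega$ at distance more than $2L$ from $\partial\Omega$. Different choices on these tiles give different initial blocks. Hence
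\[
\Delta_n\ge\Bigl(1-\frac{8L}{n}\Bigr)\frac{\log H_L-4L\log2}{L^2}.
\]

In both bounds let $n\to\infty$ and then $L\to\infty$, and use \eqref{lieb}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
The first inequality follows from Theorem \ref{ice}, since $b_3(I_n)\to\infty$. The second holds because $b_3\le s_3$. The numbers $3^j$, $3^jN_k$ and $3^jQ_k$ have intermittency at most $4$, so the third follows from Theorem \ref{main}.
\end{proof}

\section{The size of the gap}\label{sec7}

The lists of extremal multipliers in Theorems \ref{main} and \ref{general} are exact, but we have not found the best constant in place of $8/5$. By \cite[Table 7.1]{ABL},
\[
\dim_H\sC(1,61)\approx\log_3 1.570147\approx0.410672,
\]
so the best constant lies between $1.5701$ and $1.6$. The number $61=I_5$ follows the extremal multiplier $7=I_3$ in the square ice family. This suggests that $M=61$ gives the optimal constant in Theorem \ref{main}, and that $\Gamma_b=\Gamma_s=\frac32\log_3\frac43$. We leave both statements open.

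\end{document}
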